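# On Assouad–Nagata dimension of group extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main result of this paper is the following.

**Theorem.** *Let $1\to K\to G\to Q\to 1$ be an exact sequence of finitely generated groups with $K$ non-elementary hyperbolic. Then $\dim_{AN}G\le \dim_{AN}K+\dim_{AN}Q$, where each group carries its own word metric.*

This determines the Assouad–Nagata dimension of the fundamental groups of iterated bundles of graphs and hyperbolic surfaces. For $K=\mathbf Z$ the inequality fails, and $\dim_{AN}G$ can be infinite while $\dim_{AN}Q\le 2$.

## §0 Introduction

A family of subsets of a metric space is *$s$-disjoint* if any two points in different members are at distance greater than $s$. It is *$D$-bounded* if all its members have diameter at most $D$. Following Gromov [Gr], one writes $\operatorname{asdim}X\le n$ if for every $s$ the space $X$ is covered by $n+1$ families which are $s$-disjoint and $D(s)$-bounded for some $D(s)$. If one can take $D(s)=cs$ for all $s\ge1$, then $X$ has *asymptotic Assouad–Nagata dimension* at most $n$, written $\dim_{AN}X\le n$. Both dimensions are quasi-isometry invariants, so both are defined for finitely generated groups.

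The linear bound has strong consequences. A group with $\dim_{AN}G<\infty$ has Hilbert space compression $1$ [Gal], and its asymptotic cones have dimension at most $\dim_{AN}G$ [DH]. Finiteness is known for hyperbolic groups [BL], polycyclic groups [HP], closed 3-manifold groups [MS] and mapping class groups [Hu]. It does not follow from finiteness of $\operatorname{asdim}$, as the group $\mathbf Z_2\wr\mathbf Z^2$ shows [No].

For an extension $1\to K\to G\to Q\to1$ of finitely generated groups, Bell and Dranishnikov [BD2] proved that $\operatorname{asdim}G\le\operatorname{asdim}K+\operatorname{asdim}Q$. Brodskiy, Dydak, Levin and Mitra [BDLM] proved the linear analogue
$$\dim_{AN}G\le\dim_{AN}(K,d_G)+\dim_{AN}Q,\tag{1}$$
in which $K$ carries the metric *induced from $G$*. This distinction matters, because $\dim_{AN}$ is not invariant under coarse equivalence and normal subgroups are often exponentially distorted. Their theorem leaves the following problem.

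> *Does (1) hold when $K$ is given its own word metric? In particular, is finiteness of $\dim_{AN}$ preserved by extensions of finitely generated groups?*

As far as we know, finiteness had not been established even for all surface bundles over surfaces.

We show that the answer is negative in general, already for $K=\mathbf Z$ (Theorem 3). It is positive whenever $K$ is a non-elementary hyperbolic group, with no assumption on $Q$ or on the distortion (Theorem 2). The positive result comes from Theorem 1, which bounds the dimension of any metric on a hyperbolic group that does not let geodesics wander far from their endpoints.

Several ingredients are borrowed. Covering annuli by shadows of boundary sets is the idea behind [Ro] and [BL]. The passage from annuli to the whole space uses the Hurewicz theorem of [BD2], whose method was introduced for trees in [BD1]. We also use a theorem of Kapovich and Rafi on adding edges to hyperbolic graphs [KR], and Mosher's quasi-isometric sections [Mo]. The counterexample adapts Sledd's use of central extensions of small cancellation groups [Sl2], where the kernels are infinitely generated.

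## §1 Dimension of maps and boundaries

A collection of metric spaces has $\operatorname{asdim}\le m$ *uniformly* if the bound $D(s)$ in the definition can be chosen the same for all of them. We quote two theorems.

**Hurewicz Theorem** [BD2]. *Let $f:Z\to Z'$ be a Lipschitz map of a geodesic metric space to a metric space. Suppose that, for each $R$, the preimages of all $R$-balls have $\operatorname{asdim}\le m$ uniformly. Then $\operatorname{asdim}Z\le\operatorname{asdim}Z'+m$.*

**Extension Theorem** [BDLM]. *Inequality (1) holds for every exact sequence $1\to K\to G\to Q\to1$ with $G$ finitely generated.*

In this section and the next, $K$ is an infinite hyperbolic group and $n=\operatorname{asdim}K$. Let $X$ be a Cayley graph of $K$, with distance $|xy|$. Geodesics and rays are edge paths in $X$, parametrized by integers.

We fix a hyperbolicity constant $\delta$ large enough for the following to hold. For every geodesic triangle with vertices $1,x,y$ there is an integer $t$ such that the $t$-th vertex of $[1,x]$ lies within $\delta$ of the $t$-th vertex of $[1,y]$, and within $\delta$ of a vertex of $[x,y]$.

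We also fix a visual metric $\mu$ on $\partial K$, based at $1$, with parameter $\epsilon$. The following facts are standard [BH, III.H]. Here $\gamma,\gamma'$ are geodesic rays from $1$ with endpoints $\xi,\xi'$.

- **(V1)** There is $\Lambda$ such that $|\gamma(t)\gamma'(t)|\le\delta$ implies $\mu(\xi,\xi')\le\Lambda e^{-\epsilon t}$.
- **(V2)** For every $c$ there is $\kappa(c)$ such that $\mu(\xi,\xi')\le ce^{-\epsilon t}$ implies $|\gamma(t)\gamma'(t)|\le\kappa(c)$.
- **(V3)** There is $c_0$ such that every vertex of $X$ lies within $c_0$ of a vertex of a geodesic ray from $1$.

Buyalo and Lebedeva [BL] proved that $\dim_{AN}K=n$ and that $(\partial K,\mu)$ has capacity dimension $n-1$. For a bounded space, capacity dimension is the same as Nagata dimension. Therefore [LS, Proposition 4.1] provides nested covers of the boundary.

**Assertion 1.** *There are $\lambda>1$, $c'>0$ and families $\mathcal B^j_k$ of subsets of $\partial K$, indexed by a level $j\in\mathbf Z$ and a color $k\in\{1,\dots,n\}$, with the following properties.*

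(a) *Each $\mathcal B^j_k$ is $c'\lambda^j$-bounded.*

(b) *Every closed ball of radius $\lambda^j$ is contained in a member of $\mathcal B_k^j$ for some $k$.*

(c) *If $U\in\mathcal B^i_k$ meets $U'\in\mathcal B^j_k$ and $i\le j$, then $U\subset U'$.*

## §2 Coned-off hyperbolic groups

By a *cone-off* of $X$ we mean a graph $Y$ obtained from $X$ by adding edges, subject to one condition. Whenever $x$ and $y$ are adjacent in $Y$, all vertices of any $X$-geodesic from $x$ to $y$ must be pairwise adjacent in $Y$.

We write $\rho$ for the path metric of $Y$ and put $h(x)=\rho(1,x)$. Thus $\rho(x,y)\le|xy|$. No invariance under $K$ and no bound on the degrees is assumed. **All constants in this section are independent of $Y$.**

**Proposition 1.** *There is $H$ such that, in every cone-off,*
$$\rho(x,z)+\rho(z,y)\le\rho(x,y)+H$$
*whenever $z$ is a vertex of an $X$-geodesic from $x$ to $y$.*

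*Proof.* Kapovich and Rafi [KR, §2] prove the following. Suppose that $Y$ is obtained by adding edges to a $\delta$-hyperbolic graph $X$, and that $X$-geodesics between $Y$-adjacent vertices have $Y$-diameter at most $M$. Then any $X$-geodesic and any $Y$-geodesic with the same endpoints are at Hausdorff distance at most $H'=H'(\delta,M)$ in $Y$.

A cone-off satisfies the hypothesis with $M=2$. Hence $z$ is within $H'$ of a $Y$-geodesic from $x$ to $y$, and we can take $H=2H'$. ∎

**Lemma 1.** *For all integers $r,W\ge1$ there are an integer $P>r$ and a number $B$ with the following property. For every cone-off $Y$ and every integer $a>P$, the annulus*
$$A=\{x\in K\mid a\le h(x)\le a+W\}$$
*is covered by $n$ families which are $r$-disjoint and $B$-bounded with respect to $\rho$.*

*Proof.* Put $c_1=3c_0+H+\delta$. Choose $P>r+c_1$ so large that
$$\Lambda\lambda e^{-\epsilon(P-r-c_1)}\le1.\tag{2}$$

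For each $x\in A$, use (V3) to choose a geodesic ray $\gamma_x$ from $1$ and a vertex $x'$ on it with $|xx'|\le c_0$. Let $\xi_x$ be the endpoint of $\gamma_x$. Along this ray $h$ starts at $0$ and changes by at most $1$ at each step. Since $h(x')\ge a-c_0>a-P>0$, there is a first time $t_x$ at which $h(\gamma_x(t_x))=a-P$. For all $t$ we then have
$$h(\gamma_x(t))\le a-P+\max\{0,\,t-t_x\}.\tag{3}$$

Define $j(x)\le0$ by $\lambda^{j(x)}\le e^{-\epsilon t_x}<\lambda^{j(x)+1}$. By (b), there are a color $k(x)$ and a set $U_x\in\mathcal B^{j(x)}_{k(x)}$ containing the closed $\lambda^{j(x)}$-ball about $\xi_x$.

Consider the sets $U_y$ with $y\in A$, $k(y)=k(x)$ and $U_y\supset U_x$. Their levels are bounded above, so by (c) there is a largest one. Call it $V_x$. Property (c) also gives
$$k(x)=k(y)\ \text{ and }\ U_x\cap U_y\ne\emptyset\quad\Longrightarrow\quad V_x=V_y.\tag{4}$$
Let $\mathcal A_k$ consist of the nonempty sets of the form $\{x\in A\mid k(x)=k,\ V_x=V\}$. The families $\mathcal A_1,\dots,\mathcal A_n$ cover $A$.

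We first check that they are $r$-disjoint. Let $x,y\in A$ with $\rho(x,y)\le r$, so that $\rho(x',y')\le r+2c_0$. Form a geodesic triangle $1,x',y'$ in $X$ with two sides on $\gamma_x$ and $\gamma_y$. By the choice of $\delta$ there are an integer $t$ and a vertex $p\in[x',y']$ with
$$|\gamma_x(t)\gamma_y(t)|\le\delta,\qquad|\gamma_x(t)\,p|\le\delta.$$
Proposition 1 gives $\rho(x',p)\le r+2c_0+H$. Therefore
$$h(\gamma_x(t))\ge(a-c_0)-(r+2c_0+H)-\delta=a-r-c_1.$$
Comparing with (3), we obtain $t\ge t_x+P-r-c_1$. Now (V1) and (2) give
$$\mu(\xi_x,\xi_y)\le\Lambda e^{-\epsilon t}\le\Lambda\lambda^{j(x)+1}e^{-\epsilon(P-r-c_1)}\le\lambda^{j(x)}.$$
Hence $\xi_y\in U_x\cap U_y$. If $k(x)=k(y)$, then by (4) the points $x$ and $y$ lie in the same member of $\mathcal A_{k(x)}$.

It remains to bound the diameters. Fix a member of $\mathcal A_k$, and write the corresponding set $V$ as $U_w$ with $w\in A$. Put $v=\gamma_w(t_w)$, so that $h(v)=a-P$. If $x$ belongs to this member, then $\xi_x$ and $\xi_w$ both lie in $U_w$. By (a),
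$$\mu(\xi_x,\xi_w)\le c'\lambda^{j(w)}\le c'e^{-\epsilon t_w}.$$
By (V2), the vertex $u=\gamma_x(t_w)$ satisfies $|uv|\le\kappa$, where $\kappa=\kappa(c')$. The vertices $u$ and $x'$ lie on one geodesic ray from $1$. Applying Proposition 1 to the segment from $1$ to the farther of them gives
$$\rho(u,x')\le|h(u)-h(x')|+H\le P+W+\kappa+c_0+H.$$
Thus $\rho(x,v)\le P+W+2\kappa+2c_0+H$, and we take $B$ to be twice this number. ∎

**Lemma 2.** *There is $B_0$ such that the vertex set of every cone-off is covered by $n+1$ families which are $1$-disjoint and $B_0$-bounded with respect to $\rho$.*

*Proof.* Let $Z$ be the wedge of all cone-offs of $X$, joined at the vertex $1$. It is a geodesic space, and it contains each cone-off isometrically. The distance to the wedge point is a $1$-Lipschitz map $f:Z\to\mathbf R$.

Fix $W$ and $r$, and take $P$ and $B$ from Lemma 1. Let $Z_a$ be the set of vertices in $f^{-1}[a,a+W]$, where $a$ is an integer. If $a\le P$, then $Z_a$ has diameter at most $2(P+W)$. If $a>P$, the parts of $Z_a$ in different cone-offs are at distance at least $2a>r$. By Lemma 1, $Z_a$ is then covered by $n$ families which are $r$-disjoint and $B$-bounded.

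So for each $W$ the sets $Z_a$ have $\operatorname{asdim}\le n-1$ uniformly. Given $R$, the preimage of any $R$-ball lies in the $1$-neighborhood of some $Z_a$, with $W$ depending only on $R$. The Hurewicz Theorem gives $\operatorname{asdim}Z\le n$. Take a cover of $Z$ at scale $1$ and restrict it to each cone-off. ∎

**Theorem 1.** *Let $d$ be a metric on an infinite hyperbolic group $K$ with $d(x,y)\le|xy|$. Suppose there is a constant $C$ such that*
$$d(x,z)\le C\,d(x,y)\tag{5}$$
*whenever $z$ is a vertex of a geodesic from $x$ to $y$ in the Cayley graph. Then $\dim_{AN}(K,d)\le\operatorname{asdim}K$.*

*Proof.* Given $s\ge1$, define a graph $Y_s$ on $K$ as follows. Two distinct vertices are adjacent if they lie on a common $X$-geodesic whose endpoints $u,v$ satisfy $d(u,v)\le s$.

This graph contains $X$. It is a cone-off, because a subsegment of a geodesic can be replaced by any other geodesic with the same endpoints. Its metric $\rho_s$ satisfies
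$$d(x,y)\le s\ \Longrightarrow\ \rho_s(x,y)\le1,\qquad\qquad d(x,y)\le2Cs\,\rho_s(x,y).$$
The second inequality follows by applying (5) to each edge of a $Y_s$-geodesic.

Hence the $n+1$ families given by Lemma 2 for $Y_s$ are $s$-disjoint and $2CB_0s$-bounded with respect to $d$. The constant $2CB_0$ does not depend on $s$. ∎

## §3 Hyperbolic normal subgroups

Let $1\to K\to G\to Q\to1$ be an exact sequence of finitely generated groups. Choose finite symmetric generating sets $S$ of $K$ and $T\supset S$ of $G$, and generate $Q$ by the image of $T$. We write $\|g\|$ for the $T$-length of $g$, and $d_G$ for the left-invariant word metric. Choose $L\ge2$ such that $tat^{-1}$ has $S$-length at most $L$ for all $t\in T$ and $a\in S$.

**Proposition 2.** *Let $a\in S$ and $\|g\|\le m$. Then $gag^{-1}$ is represented by an $S$-word of length at most $L^m$, every prefix $u$ of which satisfies $\|u\|\le(L+2)m+1$.*

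*Proof.* We use induction on $m$; the case $g=1$ is clear. Write $g=tg'$ with $t\in T$ and $\|g'\|\le m-1$, and let $b_1\cdots b_l$ be the word for $g'ag'^{-1}$. Replace each $b_i$ by an $S$-word of length at most $L$ representing $tb_it^{-1}$.

The new word represents $gag^{-1}$ and has length at most $Ll$. Each of its prefixes represents an element $t(b_1\cdots b_i)t^{-1}u'$ with $\|u'\|\le L$. So the bound on prefixes increases by at most $L+2$. ∎

A *Lipschitz section* is a map $\sigma:Q\to G$, not necessarily a homomorphism, which is Lipschitz and is a right inverse to the projection. Every split sequence has one. We also use the following theorem.

**Section Theorem** [Mo]. *If $K$ is a non-elementary hyperbolic group, then the sequence has a quasi-isometric section, and in particular a Lipschitz section.*

**Lemma 3.** *Suppose that $K$ is hyperbolic and that the sequence has a Lipschitz section. Then the restriction of $d_G$ to $K$ satisfies (5).*

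*Proof.* By left invariance we may assume that $x=1$ and $y\ne1$. Put $m=\|y\|\ge1$. Changing one value of the section, we may assume that $\sigma(1)=1$. Let $M\ge1$ be an integer Lipschitz constant for $\sigma$.

Let $1=g_0,g_1,\dots,g_m=y$ be a $T$-geodesic. Let $\sigma_i$ be the value of $\sigma$ on the image of $g_i$ in $Q$, and put $k_i=g_i\sigma_i^{-1}\in K$. Then
$$k_0=1,\qquad k_m=y,\qquad\|\sigma_i\|\le Mm,\qquad\|k_i\|\le(M+1)m.$$
Moreover,
$$k_i^{-1}k_{i+1}=\sigma_ie_i\sigma_i^{-1},\qquad\text{where}\quad e_i=g_i^{-1}g_{i+1}\sigma_{i+1}^{-1}\sigma_i.$$
The element $e_i$ lies in $K$, and $\|e_i\|\le M+1$. There are only finitely many such elements, so their $S$-lengths are bounded by a constant $E$.

Write $e_i=a_1\cdots a_l$ with $a_j\in S$ and $l\le E$. Spell each $\sigma_ia_j\sigma_i^{-1}$ by the word from Proposition 2. Concatenating over all $j$ and $i$, we obtain a path $\alpha$ from $1$ to $y$ in the Cayley graph of $K$, of length at most $mEL^{Mm}$.

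Each vertex of $\alpha$ has the form $k_i\cdot\sigma_i(a_1\cdots a_j)\sigma_i^{-1}\cdot u$, where $u$ is a prefix as in Proposition 2. Its $T$-length is therefore at most
$$(M+1)m+(2Mm+E)+(L+2)Mm+1.$$

In a $\delta$-hyperbolic graph, a geodesic lies in the $(\delta\log_2\ell+1)$-neighborhood of any path of length $\ell\ge1$ with the same endpoints [BH, III.H.1.6]. Thus every vertex $z$ of a geodesic from $1$ to $y$ in $K$ is within $S$-distance
$$\delta\log_2\!\big(mEL^{Mm}\big)+2$$
of a vertex of $\alpha$. Both displayed bounds are at most a constant multiple of $m$. Since $S\subset T$, we conclude that $\|z\|\le Cm$, with $C$ independent of $y$. ∎

**Theorem 2.** *Let $1\to K\to G\to Q\to1$ be an exact sequence of finitely generated groups with $K$ hyperbolic. Suppose that $K$ is non-elementary, or more generally that the sequence has a Lipschitz section. Then $\dim_{AN}(K,d_G)=\dim_{AN}K$, and*
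$$\dim_{AN}G\le\dim_{AN}K+\dim_{AN}Q.$$

*Proof.* If $K$ is finite, the statement is clear. Otherwise Lemma 3 and Theorem 1 give $\dim_{AN}(K,d_G)\le\operatorname{asdim}K$. The reverse inequality holds because $d_G$ and the word metric of $K$ are coarsely equivalent. Finally, $\operatorname{asdim}K=\dim_{AN}K$ by [BL], and the Extension Theorem completes the proof. ∎

## §4 Iterated bundles and central extensions

Theorem 2 imposes no condition on $Q$, so it can be iterated.

**Theorem 2′.** *Let $1=G_0\le G_1\le\dots\le G_l=G$ be normal subgroups of $G$. Suppose that every factor $K_i=G_i/G_{i-1}$ is hyperbolic, and that $K_i$ is non-elementary for $i<l$. Then*
$$\dim_{AN}G\le\sum_{i=1}^l\operatorname{asdim}K_i.$$
*If each $K_i$ is a nontrivial free group or the fundamental group of a closed hyperbolic surface, then*
$$\dim_{AN}G=\operatorname{asdim}G=\operatorname{cd}G=\sum_{i=1}^l\operatorname{cd}K_i.$$

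*Proof.* The inequality follows by induction on $l$, applying Theorem 2 to $1\to K_1\to G\to G/G_1\to1$.

In the second case each $K_i$ is a duality group of type $FP$ with $\operatorname{cd}K_i=\operatorname{asdim}K_i$. Hence $G$ is a duality group of type $FP$ whose dimension is $\sum\operatorname{cd}K_i$ [BE]. For groups of type $FP$ one has $\operatorname{cd}G\le\operatorname{asdim}G$ [Dr, Corollary 4.11], and $\operatorname{asdim}G\le\dim_{AN}G$ always holds. ∎

**Examples.** (1) Let $M_l\to\dots\to M_1\to\mathrm{pt}$ be a tower of fiber bundles whose fibers are closed surfaces of negative Euler characteristic. Then $\dim_{AN}\pi_1(M_l)=2l$, whatever the monodromy. In particular, the fundamental group of a Kodaira fibration has Assouad–Nagata dimension $4$.

(2) Let $G$ be built from $l$ non-abelian free groups of finite rank by successive semidirect products, each new free group being normal. Then $\dim_{AN}G=l$.

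These examples show that the estimate in Theorem 2 is exact. By [Gal] and [DH], all groups in Theorem 2′ have Hilbert space compression $1$ and finite-dimensional asymptotic cones.

We now show that the hypothesis on $K$ in Theorem 2 cannot be dropped.

**Theorem 3.** *There is a central extension $1\to\mathbf Z\to G\to Q\to1$, with $G$ generated by two elements, such that $\dim_{AN}Q\le2$ and $\dim_{AN}G=\infty$.*

*Proof.* Put $p_1=1000$ and $p_{n+1}=2n^2p_n$. In the free group $F=F(a,b)$ consider the words
$$r_{n,i}=\prod_{j=1}^{100}a\,b^{\,p_n+100i+j},\qquad n\ge1,\quad1\le i\le n.$$
We call $r_{n,1},\dots,r_{n,n}$ the *$n$-th block*. All exponents of $b$ in these words are distinct, and those in the $n$-th block lie between $p_n$ and $1.2\,p_n$. Hence
$$100p_n<|r_{n,i}|\le121p_n.$$

A piece contains at most one letter $a^{\pm1}$, so a piece of $r_{n,i}$ has length less than $3p_n$. Thus the words satisfy $C'(1/12)$, and none is a proper power. Let $R$ be their normal closure and put $Q=F/R$. Sledd [Sl1] proved that every finitely generated $C'(1/6)$ group has $\dim_{AN}\le2$. So $\dim_{AN}Q\le2$.

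Order the relators lexicographically and assign positive integers $m_r$ to them as follows. Put $m_{r_{1,1}}=1$. For each subsequent relator $r$, lying in the $n$-th block, choose
$$m_r>2n^2p_n\sum_{r'<r}m_{r'}.\tag{6}$$

The presentation of $Q$ is aspherical, so $R/[F,R]$ is free abelian on the images of the relators [LyS]. Consequently there is a conjugation-invariant epimorphism $\theta:R\to\mathbf Z$ with $\theta(r)=m_r$. Put $G=F/\ker\theta$. This is a central extension of $Q$ by $R/\ker\theta$, which we identify with $\mathbf Z$ by means of $\theta$.

By Greendlinger's lemma [LyS, Chapter V], a nonempty reduced word in $R$ contains more than three quarters of a cyclic shift of some $r^{\pm1}$. Replacing that subword by the inverse of its complement shortens the word by more than $|r|/2$ and changes $\theta$ by $\pm m_r$. By induction, every $z\in\mathbf Z\subset G$ can be written as
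$$z=\sum_rc_rm_r\qquad\text{with}\qquad\sum_r|c_r|\,|r|\le2\|z\|,\tag{7}$$
where $\|z\|$ is the word length in $G$ with respect to $a,b$.

For $n\ge2$ define $z:\{0,\dots,n^2\}^n\to G$ by $z(x)=\sum_ix_i\,m_{r_{n,i}}$. If $\|x-y\|_\infty\le1$, then $z(x)-z(y)$ is represented by a product of at most $n$ relators from the $n$-th block or their inverses. So
$$d_G(z(x),z(y))\le s_n:=121np_n.\tag{8}$$
We claim that
$$\|x-y\|_\infty=n^2\quad\Longrightarrow\quad d_G(z(x),z(y))\ge50n^2p_n.\tag{9}$$

Suppose not. Then (7) gives $z(x)-z(y)=\sum c_rm_r$ with $\sum|c_r||r|<100n^2p_n$. Relators in blocks after the $n$-th are too long to occur in this sum, and $|c_r|<n^2p_n$ for all $r$.

Put $\Delta_r=x_i-y_i$ for $r=r_{n,i}$, and $\Delta_r=0$ for all other relators. Then
$$\sum_r(c_r-\Delta_r)m_r=0,\qquad|c_r-\Delta_r|\le2n^2p_n.$$
By (6), the last nonzero coefficient in this sum cannot belong to the $n$-th block. Hence $c_r=\Delta_r$ throughout that block. For some $r$ we therefore have $|c_r||r|>100n^2p_n$, a contradiction. This proves (9).

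Suppose now that $\dim_{AN}G\le N$, with constant $c$. For $n>N+1$, cover $G$ by $N+1$ families which are $s_n$-disjoint and $cs_n$-bounded. Color each point $x$ of the cube by a family that covers $z(x)$.

At most $n$ colors are used. By the $n$-dimensional Hex theorem [Ga], two opposite faces of the cube are joined by a monochromatic sequence of points with consecutive terms at $\ell^\infty$-distance at most $1$. By (8), the image of this sequence lies in a single member of the cover. By (9),
$$50n^2p_n\le121c\,np_n,$$
which is false for large $n$. Hence $\dim_{AN}G=\infty$. ∎

By Theorem 2, the extension in Theorem 3 has no Lipschitz section. We do not know whether a Lipschitz section suffices for the inequality $\dim_{AN}G\le\dim_{AN}K+\dim_{AN}Q$ when $K$ is an arbitrary finitely generated group, even if $Q=\mathbf Z$.
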